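\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Ann}{Ann}
\DeclareMathOperator{\length}{length}
\newcommand{\Iarc}{\mathcal{I}_n^{\mathrm{Arc}}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Aff}{\mathbb{A}}

\title[Arcs of a double point in several derivations]{Wronskians, the diagonal ideal, and the arcs\\ of a double point in several derivations}
\author{Claude}
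\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The ideal of the arcs of a double point can be formed with any number $m$ of commuting derivations. For $m=1$, Ait El Manssour and Pogudin proved that its Macaulay inverse system is spanned by Wronskians, and that the dimensions of its truncations are powers of the multiplicity of the point. We show that the dimension formula holds for all double points if and only if $m\leqslant 2$. The description by Wronskians holds for $m\leqslant 2$ and fails for $m\geqslant 4$.

For $m=2$ the two statements are forms of two theorems of Haiman, and our results show that his theorems do not extend to higher dimensions. The ideal generated by the alternating polynomials is not radical for nine or more points in a space of dimension at least four. The principal component of the isospectral Hilbert scheme need not be normal in dimension at least four, and need not be Cohen--Macaulay in dimension at least three.
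\end{abstract}

\maketitle

\section{Introduction}

Let $k$ be a field of characteristic zero, and consider the double point defined by
\[
\mathcal{I}_n=\langle x_ix_j\mid 1\leqslant i,j\leqslant n\rangle\subset k[x_1,\ldots,x_n].
\]
Substitute for each $x_i$ a power series $x_i(t)$ in $t=(t_1,\ldots,t_m)$ with indeterminate coefficients. The coefficients of the products $x_i(t)x_j(t)$ generate an ideal $\Iarc$. Up to a rescaling of the variables, it is the differential ideal generated by $\mathcal I_n$ in a ring with $m$ commuting derivations.

For $m=1$, Ait El Manssour and Pogudin~\cite{AP24} proved two theorems about this ideal. First, its inverse system is spanned by Wronskians. Second, the derivatives of order less than $h$ generate an algebra of dimension $(n+1)^h$ modulo $\Iarc$. The second theorem supports their proposal~\cite{AP21} to define the multiplicity of a solution of differential equations as the growth rate of such dimensions. Related quotients with two derivations were studied in~\cite{AS}.

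We show that for general $m$ these theorems become statements about configurations of points in $\Aff^m$. Let $I_d$ be the ideal of the locus in $(\Aff^m)^d$ where two of the $d$ points coincide, and let $J_d\subset I_d$ be the ideal generated by the alternating polynomials. Wronskians span the inverse system for every $n$ if and only if $I_d=J_d$ for every $d$. For $m=2$ this equality is a theorem of Haiman~\cite{Haiman}. He proved it together with the $n!$ theorem and with the normality and the Cohen--Macaulay property of the isospectral Hilbert scheme.

Haiman also asked how much of this picture survives in higher dimensions, on the principal component of the Hilbert scheme~\cite[\S5.2]{Haiman}. Lee~\cite{Lee} showed that this component is not Cohen--Macaulay for nine points in $\Aff^8$. We know of no earlier answer to the question whether $I_d=J_d$ always holds. Our first main result answers it:

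\begin{quote}
\emph{For $m\geqslant4$ and $d\geqslant 9$, we have $I_d\neq J_d$. With four or more derivations, Wronskians do not span the inverse system of the arcs of a double point in three or more variables.}
\end{quote}

The missing elements are Pfaffians. They come from the skew-symmetric matrix behind Strassen's equations for tensor rank~\cite{Strassen,Ottaviani}. We separate them from the Wronskians by means of a non-smoothable scheme of length eight. This scheme, and the use of a $12\times 12$ Pfaffian to detect it, appear in the work of Cartwright, Erman, Velasco, and Viray~\cite{CEVV}.

Our second main result determines the range of the dimension formula. Truncate the derivatives to a box containing $r$ multi-indices. We prove that the resulting dimension is at most $(n+1)^r$, with equality for $m\leqslant 2$. For every $m\geqslant 3$ and large $n$, even the growth rate is smaller than $n+1$. Thus the proposed multiplicity recovers the multiplicity of every double point exactly when there are at most two derivations. The proof rests on a bilinear form and a count of monomials, and the count gives a contradiction starting precisely from dimension three.

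The same two arguments show that the principal component of the isospectral Hilbert scheme can fail to be normal for $m\geqslant4$ and Cohen--Macaulay for $m\geqslant 3$. The latter failure occurs over a smooth point of the Hilbert scheme.

The positive results for $m=2$ are deduced from Haiman's theorems, while the negative results do not use them. We do not decide whether Wronskians span the inverse system when $m=3$, or when $m\geqslant 4$ and $n\leqslant2$.

Section~\ref{sec:prelim} fixes notation, and Section~\ref{sec:main} states the results. Section~\ref{sec:wr} treats the inverse system. Section~\ref{sec:trunc} describes its truncations, and Section~\ref{sec:dim} estimates their dimensions. Section~\ref{sec:hilb} contains the applications to Hilbert schemes.

\section{Preliminaries}\label{sec:prelim}

\begin{notation}[Partial derivatives]
We write $k[\bx^{(\infty)}]$ for the polynomial ring in the variables $x_i^{(\alpha)}$, where $1\leqslant i\leqslant n$ and $\alpha\in\mathbb Z_{\geqslant0}^m$. The \emph{order} of $x_i^{(\alpha)}$ is $|\alpha|=\alpha_1+\cdots+\alpha_m$. For $\bh\in\mathbb Z_{>0}^m$, the subring $k[\bx^{(<\bh)}]$ is generated by the variables with $\alpha_s<h_s$ for all $s$. We put $\vol(\bh)=h_1\cdots h_m$.

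For $P\in k[\bx^{(\infty)}]$ and $f\in k[\![t]\!]^n$, we denote by $P(f)$ the value of $P$ at $x_i^{(\alpha)}=(\partial^\alpha f_i)(0)$.
\end{notation}

\begin{definition}[Arcs and the inverse system]
Put $x_i(t)=\sum_\alpha x_i^{(\alpha)}t^\alpha$, and let $\Iarc$ be generated by the coefficients of all $x_i(t)x_j(t)$. Let $g\bullet P$ be the result of applying $g$ to $P$, each variable acting as the partial derivative with respect to itself. The \emph{inverse system} is
\[
(\Iarc)^\perp=\{P\in k[\bx^{(\infty)}]\mid g\bullet P=0\text{ for all }g\in\Iarc\}.
\]
\end{definition}

The ring $k[\bx^{(\infty)}]$ is graded by degree and total order, with finite-dimensional components. The pairing $(g\bullet P)(0)$ is perfect on each component, and $(\Iarc)^\perp$ is the orthogonal complement of $\Iarc$.

\begin{definition}[Wronskians]
A \emph{Wronskian} of size $d$ is a determinant
\begin{equation}\label{eq:wr}
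\det\bigl(x_{i_b}^{(\alpha_a+\beta_b)}\bigr)_{1\leqslant a,b\leqslant d},
\end{equation}
where the indices $i_b$ and the multi-indices $\alpha_a,\beta_b$ are arbitrary. The Wronskian of size zero is $1$. For $m=1$ these determinants span the same space as the classical Wronskians~\cite[\S4]{AP24}.
\end{definition}

\begin{notation}[Configurations of points]
Let $A=k[z_1,\ldots,z_m]$. We view $R_d=A^{\otimes d}$ as the ring of polynomials in $d$ points $p_1,\ldots,p_d\in\Aff^m$, permuted by $S_d$. The ideal $I_d\subset R_d$ consists of the polynomials vanishing whenever $p_b=p_{b'}$ for some $b\neq b'$.

A set of monomials $\Theta=\{\theta_1,\ldots,\theta_d\}\subset A$ defines, up to sign, the \emph{alternant} $\Delta_\Theta=\det(\theta_a(p_b))$. The alternants generate an ideal $J_d$. Polynomials separate distinct points, so $\sqrt{J_d}=I_d$.
\end{notation}

\begin{definition}[Principal components]
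Let $k=\CC$. Denote by $H_d$ the closure of the locus of reduced subschemes in $\operatorname{Hilb}^d(\Aff^m)$. Let $X_d\subset H_d\times(\Aff^m)^d$ be the closure of the set of pairs consisting of a reduced subscheme and an ordering of its points. Both carry the reduced structure. The variety $X_d$ is the \emph{principal component of the isospectral Hilbert scheme}, and the projection $\rho\colon X_d\to H_d$ is finite of degree $d!$.
\end{definition}

\begin{theorem}[Haiman~\cite{Haiman}]\label{thm:haiman}
Let $m=2$.
\begin{enumerate}
\item[(a)] We have $I_d=J_d$ for every $d$.
\item[(b)] If $\Theta$ is a set of $d$ monomials closed under taking divisors, then $\Delta_\Theta$ and its partial derivatives of all orders span a space of dimension $d!$.
\item[(c)] The variety $X_d$ is normal and Cohen--Macaulay.
\end{enumerate}
\end{theorem}

Parts (a) and (b) concern ranks of rational matrices, so they hold over any field of characteristic zero.

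\section{Main results}\label{sec:main}

\begin{theorem}\label{thm:wr}
\begin{enumerate}
\item[]
\item[(a)] If $m\leqslant2$, then $(\Iarc)^\perp$ is spanned by Wronskians for every $n$.
\item[(b)] If $m\geqslant4$ and $n\geqslant3$, then for every $d\geqslant9$ the space $(\Iarc)^\perp$ contains a form of degree $d$ which is not a linear combination of Wronskians.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:radical}
If $m\geqslant4$ and $d\geqslant9$, then $J_d$ is not radical.
\end{theorem}

\begin{example}\label{ex:F}
Let
\[
\Theta_1=\Theta_3=\{1,z_1,z_2,z_3,z_4,z_1z_3\},\qquad \Theta_2=\{1,z_1,z_2,z_3,z_4,z_1z_4\},
\]
and consider
\[
F=\Delta_{\Theta_1}(p_4,\ldots,p_9)\;\Delta_{\Theta_2}(p_1,p_2,p_3,p_7,p_8,p_9)\;\Delta_{\Theta_3}(p_1,\ldots,p_6).
\]
Any two of the nine points occur together in one of the factors, so $F\in I_9$. Proposition~\ref{prop:F} shows that $F\notin J_9$.
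\end{example}

We denote the dimensions of the truncations by
\[
\delta_n(\bh)=\dim k[\bx^{(<\bh)}]/(\Iarc\cap k[\bx^{(<\bh)}]).
\]

\begin{theorem}\label{thm:dim}
For all $m,n,\bh$ we have $\delta_n(\bh)\leqslant(n+1)^{\vol(\bh)}$, and the limit
\[
\mu_{m,n}=\lim_{h\to\infty}\delta_n(h,\ldots,h)^{1/h^m}
\]
exists.
\begin{enumerate}
\item[(a)] If $m\leqslant2$, then $\delta_n(\bh)=(n+1)^{\vol(\bh)}$ for all $n$ and $\bh$.
\item[(b)] If $m\geqslant3$ and $n\geqslant56^3$, then $\mu_{m,n}<n+1$.
\end{enumerate}
\end{theorem}

\begin{theorem}\label{thm:hilb}
Let $k=\CC$.
\begin{enumerate}
\item[(a)] If $m\geqslant3$, then $X_{d}$ is not Cohen--Macaulay for $d=56^3$.
\item[(b)] If $m\geqslant4$, then $X_9$ is not normal.
\end{enumerate}
\end{theorem}

We have not tried to optimize the number $56^3$.

\section{Proofs of Theorems~\ref{thm:wr} and~\ref{thm:radical}}\label{sec:wr}

We first translate the problem into one about $R_d$. This is the functional realization of Feigin and Stoyanovsky~\cite{FS}, written for several variables.

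Let $V=k^n$ with basis $e_1,\ldots,e_n$. For $p\in\Aff^m$, put
\[
D_{p,i}=\sum_\alpha p^\alpha\frac{\partial}{\partial x_i^{(\alpha)}}.
\]
This is the derivative in the direction of the series $e_i\exp(p\cdot t)$. For a form $P$ of degree $d$ and a tuple $c\in\{1,\ldots,n\}^d$, define
\[
\widehat P_c=D_{p_1,c_1}\cdots D_{p_d,c_d}P\in R_d,\qquad
\widehat P=\sum_c\widehat P_c\otimes e_{c_1}\otimes\cdots\otimes e_{c_d}.
\]

\begin{lemma}\label{lem:dict}
The map $P\mapsto\widehat P$ is an isomorphism from the space of forms of degree $d$ onto $(R_d\otimes V^{\otimes d})^{S_d}$. It maps the forms in $(\Iarc)^\perp$ onto $(I_d\otimes V^{\otimes d})^{S_d}$, and the span of the Wronskians of size $d$ onto $(J_d\otimes V^{\otimes d})^{S_d}$.
\end{lemma}

\begin{proof}
On monomials the map is
\begin{equation}\label{eq:mono}
\prod_{b=1}^d x_{i_b}^{(\alpha_b)}\longmapsto\sum_{\tau\in S_d}\tau\bigl(p_1^{\alpha_1}\cdots p_d^{\alpha_d}\otimes e_{i_1}\otimes\cdots\otimes e_{i_d}\bigr),
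\end{equation}
which proves the first claim.

We have $D_{p,i}D_{p,j}P=(x_i(p)x_j(p))\bullet P$. Hence
\begin{equation}\label{eq:crit}
P\in(\Iarc)^\perp\iff D_{p,i}D_{p,j}P=0\text{ for all }p,i,j.
\end{equation}
By the first claim in degree $d-2$, this holds if and only if every $\widehat P_c$ vanishes for $p_1=p_2$. Since $\widehat P$ is $S_d$-invariant, this means that every $\widehat P_c$ lies in $I_d$.

Finally, by~\eqref{eq:mono}, the Wronskian~\eqref{eq:wr} is mapped to the symmetrization of
\[
\det(p_b^{\alpha_a})\;p_1^{\beta_1}\cdots p_d^{\beta_d}\otimes e_{i_1}\otimes\cdots\otimes e_{i_d}.
\]
These tensors span $J_d\otimes V^{\otimes d}$, so their symmetrizations span its invariants.
\end{proof}

Now let $m\geqslant4$ and $n\geqslant3$. Let $\mathbf K$ be the infinite skew-symmetric matrix whose rows and columns are indexed by the pairs $(i,z^\alpha)$ with $1\leqslant i\leqslant 3$, and whose entries are
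\[
\mathbf K_{(i,z^\alpha),(j,z^\beta)}=\sum_{l=1}^3\varepsilon_{ijl}\,x_l^{(\alpha+\beta)}.
\]
Here $\varepsilon_{ijl}$ is the alternating symbol with $\varepsilon_{123}=1$.

\begin{lemma}\label{lem:pf}
The Pfaffian of every finite principal submatrix of $\mathbf K$ belongs to $(\Iarc)^\perp$.
\end{lemma}

\begin{proof}
Fix $v\in V$ and $p\in\Aff^m$, and replace each $x_l^{(\alpha)}$ by $x_l^{(\alpha)}+s\,v_lp^\alpha$. This adds to $\mathbf K$ the matrix $s\,(\sum_l\varepsilon_{ijl}v_l)\otimes(p^\alpha p^\beta)$. The first factor is a skew-symmetric $3\times3$ matrix and the second has rank one. So, as a $2$-form, the added term is $s\,u\wedge u'$ for some vectors $u,u'$.

The Pfaffian of a $2$-form $\omega$ in dimension $2d$ is the coefficient of $\omega^d/d!$, and $(u\wedge u')^2=0$. Therefore our Pfaffian $P$ has degree at most one in $s$. In other words, $(\sum_lv_lD_{p,l})^2P=0$ for all $v$ and $p$, and~\eqref{eq:crit} applies.
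\end{proof}

\begin{lemma}\label{lem:vanish}
If the tuples $\partial^\alpha f\in k[\![t]\!]^n$ span a space of dimension less than $d$, then every Wronskian of size $d$ vanishes at $f$.
\end{lemma}

\begin{proof}
The $a$-th row of~\eqref{eq:wr}, evaluated at $f$, is the image of $\partial^{\alpha_a}f$ under a linear map which does not depend on $a$.
\end{proof}

We will use the tuple
\[
q=(t_1t_3+t_2t_4,\;\; t_1t_3-t_2t_4,\;\; t_1t_4+t_2t_3,\;\;0,\ldots,0).
\]
Its derivatives span a space of dimension $8$, with a basis consisting of $q$, the four tuples $\partial_1q,\ldots,\partial_4q$, and $e_1,e_2,e_3$.

Let $P_9$ be the Pfaffian of the $18\times18$ principal submatrix of $\mathbf K$ with rows $(i,\theta)$, $\theta\in\Theta_i$. The sets $\Theta_i$ are those of Example~\ref{ex:F}.

\begin{lemma}\label{lem:nonzero}
We have $P_9(q)\neq0$.
\end{lemma}

\begin{proof}
An entry of $\mathbf K(q)$ vanishes unless $|\alpha|+|\beta|=2$. Grouping the $18$ rows by the degree of $\theta$, we obtain
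\[
\begin{pmatrix}0&0&C\\0&N&0\\-C^{\mathsf T}&0&0\end{pmatrix},
\]
where $C$ has size $3$ and $N$ has size $12$.

The column of $C$ with index $(j,z^\beta)$ is the cross product $e_j\times\partial^\beta q$. The three columns are
\[
e_1\times(e_1+e_2)=e_3,\qquad e_2\times e_3=e_1,\qquad e_3\times(e_1+e_2)=e_2-e_1,
\]
so $C$ is invertible.

The Hessian of $q_l$ in $t_1,\ldots,t_4$ is $\left(\begin{smallmatrix}0&T_l\\T_l&0\end{smallmatrix}\right)$, where
\[
T_1=\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
T_2=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\quad
T_3=\begin{pmatrix}0&1\\1&0\end{pmatrix}.
\]
After permuting rows and columns, $N$ is therefore the direct sum of two copies of
\[
\begin{pmatrix}0&T_3&-T_2\\-T_3&0&T_1\\T_2&-T_1&0\end{pmatrix}.
\]
A vector $(a,b,c)$ in the kernel of this matrix satisfies $c=T_3a$, $b=T_2a$, and $(T_3T_2-T_2T_3)a=0$. The commutator is invertible, so the kernel is zero.
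\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:wr} and~\ref{thm:radical}]
For $m=1$, both $I_d$ and $J_d$ are generated by the Vandermonde determinant. For $m=2$, they coincide by Theorem~\ref{thm:haiman}(a). Lemma~\ref{lem:dict} now gives Theorem~\ref{thm:wr}(a).

Let $m\geqslant4$, $n\geqslant 3$, and $d\geqslant9$. Put
\[
f=q+\sum_{j=1}^{d-9}e_1\exp(jt_1).
\]
The derivatives of $f$ span a space of dimension at most $d-1$. By Lemma~\ref{lem:vanish}, all Wronskians of size $d$ vanish at $f$.

View $\mathbf K(f)$ as a skew-symmetric form on $A^3$. The summand $\mathbf K(q)$ factors through $(A/\langle z_1,\ldots,z_m\rangle^3)^3$ and has rank at least $18$ by Lemma~\ref{lem:nonzero}. The $j$-th exponential contributes a form of rank $2$ which factors through evaluation at $(j,0,\ldots,0)$. By the Chinese remainder theorem the ranks add up, so $\mathbf K(f)$ has rank at least $2d$.

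Hence some principal Pfaffian of size $2d$ does not vanish at $f$. It is a form of degree $d$, it lies in $(\Iarc)^\perp$ by Lemma~\ref{lem:pf}, and it is not a linear combination of Wronskians. This proves Theorem~\ref{thm:wr}(b). By Lemma~\ref{lem:dict}, it also shows that $J_d\neq I_d=\sqrt{J_d}$.
\end{proof}

We now justify Example~\ref{ex:F}. Consider the ideals
\begin{equation}\label{eq:ab}
\mathfrak b=\langle z_1,z_2\rangle^2+\langle z_3,z_4\rangle^2+\langle z_5,\ldots,z_m\rangle,\qquad
\mathfrak a=\mathfrak b+\langle z_1z_4-z_2z_3\rangle
\end{equation}
of $A$. They have colengths $9$ and $8$, respectively.

\begin{proposition}\label{prop:F}
The image of $F$ in $(A/\mathfrak a)^{\otimes9}$ is nonzero, while the image of $J_9$ is zero.
\end{proposition}

\begin{proof}
The second claim holds because any nine monomials are linearly dependent in $A/\mathfrak a$.

The component $(\widehat P_9)_c$ is the coefficient of $s_1\cdots s_9$ in $P_9\bigl(\sum_bs_be_{c_b}\exp(p_b\cdot t)\bigr)$. It is zero unless all $c_b\leqslant 3$. In that case the relevant $2$-form is $\sum_bs_b\,u_b\wedge u_b'$. Here $u_b$ and $u'_b$ are the vectors $(\theta(p_b))_{\theta\in\Theta_i}$, placed in the two blocks $i\neq c_b$. So
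\[
(\widehat P_9)_c=\pm\det(u_1,u_1',\ldots,u_9,u_9').
\]
This determinant vanishes unless each block receives six vectors, that is, unless $c$ is a permutation of $(1,1,1,2,2,2,3,3,3)$. For this tuple it equals $\pm F$. Thus every nonzero component of $\widehat P_9$ is obtained from $\pm F$ by permuting the points.

Define $\ell_i\colon A\to k$ by $\ell_i(z^\alpha)=(\partial^\alpha q_i)(0)$. These functionals vanish on $\mathfrak a$. By~\eqref{eq:mono},
\[
9!\,P_9(q)=\sum_c(\ell_{c_1}\otimes\cdots\otimes\ell_{c_9})\bigl((\widehat P_9)_c\bigr).
\]
If $F$ vanished in $(A/\mathfrak a)^{\otimes9}$, the right-hand side would be zero, contrary to Lemma~\ref{lem:nonzero}.
\end{proof}

\section{Inverse system and truncation}\label{sec:trunc}

\begin{notation}
For $\bh\in\mathbb Z_{>0}^m$, let $B=A/\langle z_1^{h_1},\ldots,z_m^{h_m}\rangle$ and $r=\vol(\bh)=\dim B$. A bar denotes the image in $B^{\otimes d}$. We fix a graded $S_d$-stable subspace $C_d\subset I_d$ which maps isomorphically onto $\bar I_d$.
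\end{notation}

\begin{lemma}\label{lem:trunc}
We have $\delta_n(\bh)=\sum_{d\geqslant0}\dim(\bar I_d\otimes V^{\otimes d})^{S_d}$.
\end{lemma}

\begin{proof}
Apply the identity $(U\cap W)^\perp=U^\perp+W^\perp$ in each graded component. It shows that the orthogonal complement of $\Iarc\cap k[\bx^{(<\bh)}]$ in $k[\bx^{(<\bh)}]$ is obtained from $(\Iarc)^\perp$ by setting the other variables to zero. By~\eqref{eq:mono}, this operation corresponds to the projection $R_d\to B^{\otimes d}$. It remains to use Lemma~\ref{lem:dict} and the exactness of taking $S_d$-invariants.
\end{proof}

The next lemma compares $B$ with its deformations, as in the orbit method of Garsia and Haiman~\cite{GH}.

\begin{lemma}\label{lem:deform}
Let $g_s\in k[z_s]$ be monic of degree $h_s$, and put $B'=A/\langle g_1,\ldots,g_m\rangle$. Then the map $C_d\to(B')^{\otimes d}$ is injective.
\end{lemma}

\begin{proof}
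The polynomials $g_s(p_{b,s})$ form a Gr\"obner basis for any order refining the degree. So the top-degree component of an element of the kernel vanishes in $B^{\otimes d}$. This component belongs to $C_d$, hence it is zero.
\end{proof}

Take each $g_s$ with distinct roots in $k$. Then $B'$ is the ring of functions on a grid $\Gamma$ of $r$ points. Elements of $I_d$ vanish on tuples with a repeated entry, so evaluation gives an $S_d$-equivariant embedding
\begin{equation}\label{eq:embed}
\bar I_d\cong C_d\hookrightarrow\{\text{functions on the $d$-tuples of distinct points of }\Gamma\}.
\end{equation}
The target is the sum of $\binom rd$ copies of the regular representation. By Lemma~\ref{lem:trunc},
\begin{equation}\label{eq:upper}
\delta_n(\bh)\leqslant\sum_d\binom rdn^d=(n+1)^r.
\end{equation}
Equality holds if~\eqref{eq:embed} is onto for every $d$. If~\eqref{eq:embed} is not onto for some $d\leqslant n$, the inequality is strict, because $V^{\otimes d}$ then contains every irreducible representation of $S_d$.

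\begin{proposition}\label{prop:submult}
For $\bc,\bh\in\mathbb Z_{>0}^m$, we have $\delta_n(c_1h_1,\ldots,c_mh_m)\leqslant\delta_n(\bh)^{\vol(\bc)}$.
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:deform} to the larger box, with $g_s=\prod_{j=1}^{c_s}(z_s-j)^{h_s}$. Translations identify $B'$ with a product of $\vol(\bc)$ copies of the algebra $B$ attached to $\bh$. Accordingly, $(B')^{\otimes d}$ is a direct sum over the maps $\varphi\colon\{1,\ldots,d\}\to\{1,\ldots,\vol(\bc)\}$.

Put $d_j=|\varphi^{-1}(j)|$. An element of $I_d$ lies in the diagonal ideal of each group of points $\varphi^{-1}(j)$. The groups are disjoint, so it lies in $\bigotimes_jI_{d_j}$. Each $I_{d_j}$ is invariant under translations, so the $\varphi$-component of its image lies in $\bigotimes_j\bar I_{d_j}$.

Now tensor with $V^{\otimes d}$, take $S_d$-invariants, and sum over $d$. By Lemma~\ref{lem:trunc}, the left-hand side of the inequality is at most the dimension of
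\[
\bigoplus_{d_1,d_2,\ldots}\;\bigotimes_j(\bar I_{d_j}\otimes V^{\otimes d_j})^{S_{d_j}},
\]
which is $\delta_n(\bh)^{\vol(\bc)}$.
\end{proof}

The function $\delta_n$ is nondecreasing in each argument. So for every $\bh$ and $h$, Proposition~\ref{prop:submult} gives $\delta_n(h,\ldots,h)\leqslant\delta_n(\bh)^{\lceil h/h_1\rceil\cdots\lceil h/h_m\rceil}$. It follows that the limit $\mu_{m,n}$ exists and that
\begin{equation}\label{eq:inf}
\mu_{m,n}=\inf_{\bh}\,\delta_n(\bh)^{1/\vol(\bh)}.
\end{equation}

\section{Dimensions of the truncations}\label{sec:dim}

In view of~\eqref{eq:upper} and~\eqref{eq:inf}, only parts (a) and (b) of Theorem~\ref{thm:dim} remain to be proved. The spaces $\bar J_d$ used in the first proof are closely related to the spaces of lattice diagram polynomials studied by Aval~\cite{Aval}.

\begin{proof}[Proof of Theorem~\ref{thm:dim}\textup{(a)}]
The case $m=1$ is the case $m=2$ with $h_2=1$, so let $m=2$. It suffices to show that $\dim\bar J_d=r!/(r-d)!$ for $d\leqslant r$, since then~\eqref{eq:embed} is onto.

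Let $\Theta$ be the monomial basis of $B$, and put $G=B^{\otimes r}\bar\Delta_\Theta$. Consider the linear map which sends $z^\alpha$ to $z^{\beta}/\beta!$, where $\beta_s=h_s-1-\alpha_s$. It turns multiplication by $z_s$ in $B$ into differentiation. Its $r$-th tensor power sends $\bar\Delta_\Theta$ to a nonzero multiple of $\Delta_\Theta$. By Theorem~\ref{thm:haiman}(b), we have $\dim G=r!$, and by~\eqref{eq:embed}, $G$ is the regular representation of $S_r$.

Let $S_{r-d}$ permute the last $r-d$ points. The subspace of $G$ which is alternating under $S_{r-d}$ has dimension $r!/(r-d)!$, and it equals $(B^{\otimes r})^{S_{r-d}}\bar\Delta_\Theta$. By Weyl's theorem~\cite[Chapter~II]{Weyl}, this ring of invariants is generated by $B^{\otimes d}$ and the power sums $\sum_{b=1}^rp_b^\alpha$ with $\alpha\neq0$. These power sums annihilate $\bar\Delta_\Theta$, because they raise the degree and the alternating part of $B^{\otimes r}$ is one-dimensional. Therefore
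\[
\dim B^{\otimes d}\bar\Delta_\Theta=\frac{r!}{(r-d)!}.
\]

Consider the Laplace expansion
\[
\bar\Delta_\Theta=\sum_{\Theta'\subset\Theta,\ |\Theta'|=d}\pm\bar\Delta_{\Theta'}\otimes\bar\Delta_{\Theta\setminus\Theta'}.
\]
The second factors are linearly independent and the first factors generate $\bar J_d$. Hence the annihilator of $\bar\Delta_\Theta$ in $B^{\otimes d}$ is $\Ann\bar J_d$. Since $B^{\otimes d}$ is Gorenstein,
\[
\dim\bar J_d=\dim B^{\otimes d}/\Ann\bar J_d=\frac{r!}{(r-d)!}.\qedhere
\]
\end{proof}

\begin{notation}\label{not:cube}
For the rest of this section, let $m\geqslant3$ and
\[
a=56,\qquad \bh=(a,a,a,1,\ldots,1),\qquad r=a^3,\qquad D=\tfrac32\,r(a-1).
\]
The top degree of $B^{\otimes r}$ is $2D$. For parameters $u=(u_{s,j})$, where $1\leqslant s\leqslant3$ and $1\leqslant j\leqslant a$, let $\gamma(u)\in(\Aff^m)^r$ list the points $(u_{1,i},u_{2,j},u_{3,l},0,\ldots,0)$ in a fixed order.

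On a hyperplane $u_{s,j}=u_{s,j'}$, exactly $a^2$ disjoint pairs of these points collide generically. The polynomial
\[
\Pi(u)=\prod_{s=1}^3\;\prod_{j<j'}(u_{s,j}-u_{s,j'})^{a^2}
\]
has degree $D$.
\end{notation}

\begin{lemma}\label{lem:count}
The number $M$ of monomials of degree at most $D/2$ in $3r$ variables satisfies $M<10^{-150}\,r!$.
\end{lemma}

\begin{proof}
We have $3r+D/2=3r\cdot\frac{59}{4}$, so
\[
M=\binom{3r+D/2}{3r}\leqslant\Bigl(\frac{59e}{4}\Bigr)^{3r}.
\]
Since $r!\geqslant(r/e)^r$ and $r=56^3=175616$,
\[
\frac{M}{r!}\leqslant\Bigl(e^4\Bigl(\frac{59}{224}\Bigr)^3\Bigr)^{r}<0.998^{\,r}<10^{-150}.\qedhere
\]
\end{proof}

For a large cube in dimension $m$, the base in this estimate tends to $e(e/4)^m$. It is less than $1$ exactly when $m\geqslant3$.

\begin{lemma}\label{lem:isotropic}
If $F_1,F_2\in I_r$ and $\deg F_1+\deg F_2<3D$, then
\[
\sum_{\sigma\in S_r}\sgn(\sigma)\,F_1(\sigma\gamma(u))\,F_2(\sigma\gamma(u))=0.
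\]
\end{lemma}

\begin{proof}
Let $G$ be the antisymmetrization of $F_1F_2$. We need to show that $G(\gamma(u))=0$.

Fix a hyperplane $u_{s,j}=u_{s,j'}$. For each of the $a^2$ colliding pairs $\{b,b'\}$, use the coordinates $p_b+p_{b'}$ and $p_b-p_{b'}$. Since $G\in I_r^2$, every monomial of $G$ has degree at least $2$ in $p_b-p_{b'}$. Since $G$ is alternating, this degree is odd, so it is at least $3$.

At $\gamma(u)$, each of the $a^2$ differences $p_b-p_{b'}$ is divisible by $u_{s,j}-u_{s,j'}$. Hence $G(\gamma(u))$ is divisible by $(u_{s,j}-u_{s,j'})^{3a^2}$. This holds for every hyperplane, so $\Pi(u)^3$ divides $G(\gamma(u))$. But $\deg G<3D=\deg\Pi^3$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dim}\textup{(b)}]
Write $C_r=C^-\oplus C^+$, where $C^-$ is the part of degree less than $3D/2$ and $C^+$ is the part of degree at least $3D/2$.

Put $u_{s,j}=j$. By~\eqref{eq:embed}, the space $C^-$ embeds into the $r!$-dimensional space of functions on the orbit of $\gamma(u)$. The sum in Lemma~\ref{lem:isotropic} is a nondegenerate symmetric bilinear form on this space, and the image of $C^-$ is isotropic. Therefore $\dim C^-\leqslant r!/2$.

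The space $C^+$ embeds into the span of the monomials of $B^{\otimes r}$ of degree at least $3D/2$. Dividing the top monomial by such a monomial gives one of degree at most $D/2$, so $\dim C^+\leqslant M$.

By Lemma~\ref{lem:count}, we get $\dim\bar I_r\leqslant r!/2+M<r!$. So~\eqref{eq:embed} is not onto for $d=r$, and the inequality~\eqref{eq:upper} is strict for $n\geqslant r$. Now~\eqref{eq:inf} gives $\mu_{m,n}<n+1$.
\end{proof}

\section{Isospectral Hilbert schemes}\label{sec:hilb}

Throughout this section, $k=\CC$.

\begin{proof}[Proof of Theorem~\ref{thm:hilb}\textup{(a)}]
We keep Notation~\ref{not:cube}. The ideals
\[
\Bigl\langle\prod_{j=1}^a(z_s-u_{s,j})\;\Bigm|\;1\leqslant s\leqslant3\Bigr\rangle+\langle z_4,\ldots,z_m\rangle
\]
define a flat, generically reduced family $Z_u$, and hence a morphism $\Aff^{3a}\to H_r$. The scheme $Z_0$ is a complete intersection, so $H_r$ is smooth at $Z_0$.

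Suppose that $X_r$ is Cohen--Macaulay. Then $\rho_*\mathcal O_{X_r}$ is locally free near $Z_0$. The locus where it is locally free is open and stable under scaling of $\Aff^m$. Scaling contracts every $Z_u$ to $Z_0$, so this locus contains the whole family.

The pullback $N$ of $\rho_*\mathcal O_{X_r}$ is thus a projective $\CC[u]$-module, and it is a quotient of $R_r\otimes\CC[u]$. Its general fiber is the ring of functions on the orbit of $\gamma(u)$. Being torsion-free, $N$ is the image of the evaluation map
\[
R_r\otimes\CC[u]\longrightarrow\CC[u]^{S_r},\qquad f\longmapsto\bigl(f(\sigma\gamma(u))\bigr)_\sigma.
\]
So $N$ is graded and free. By Nakayama's lemma, it has a basis consisting of the images of distinct monomials $f_1,\ldots,f_{r!}$. These involve only the first three coordinates of the points.

We compute the degree of $E(u)=\det(f_i(\sigma\gamma(u)))$. Away from the hyperplanes $u_{s,j}=u_{s,j'}$, the evaluation map is onto, so $E$ does not vanish there. Localize at the generic point of one such hyperplane, and put $\epsilon=u_{s,j}-u_{s,j'}$ and $c=a^2$. The order of $E$ is the colength of the localized module $N$.

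Modulo $\epsilon$, the orbit splits into $r!/2^c$ groups of coinciding points, and $N$ is the product of the corresponding factors. In suitable affine coordinates, each group is the cube $\{0,\epsilon\}^c$. Its factor has the squarefree monomials as a basis, and so has colength $c\,2^{c-1}$. Hence $E$ has order $a^2r!/2$ along every hyperplane, and it is a constant multiple of $\Pi(u)^{r!/2}$. Comparing degrees gives
\[
\sum_{i=1}^{r!}\bigl(\deg f_i-D/2\bigr)=0.
\]

On the other hand, $D/2$ is an integer, and at most $M$ of the $f_i$ have degree at most $D/2$. So the sum is at least $(r!-M)-MD/2$. This is positive by Lemma~\ref{lem:count}, since $D<10^8$. We have reached a contradiction.
\end{proof}

For part (b), let $\Theta$ be the monomial basis of $A/\mathfrak b$, with $\mathfrak b$ as in~\eqref{eq:ab}. Let $U\subset H_9$ be the affine open set of subschemes whose coordinate ring has $\Theta$ as a basis. Monomial subschemes are smoothable, so $\mathfrak b$ defines a point of $U$.

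\begin{lemma}\label{lem:integral}
The rational function $F/\Delta_\Theta$ is regular on the normalization of $\rho^{-1}(U)$.
\end{lemma}

\begin{proof}
Let $O=\CC[\![\epsilon]\!]$, with valuation $v$. Consider an $O$-point of $\rho^{-1}(U)$ at which $p_1,\ldots,p_9$ are generically distinct. It suffices to show that $v(F)\geqslant v(\Delta_\Theta)$, since a pole on the normalization would be detected by such a point.

Let $\Lambda\subset O^9$ be the image of $A\otimes O$ under evaluation at the $p_b$. It is the coordinate ring of the corresponding flat family of subschemes, so $\Theta$ is an $O$-basis of $\Lambda$. Hence $\delta:=\length(O^9/\Lambda)$ equals $v(\Delta_\Theta)$.

The ring $\Lambda$ is a product of reduced curve singularities, with normalization $O^9$. Let $\mathfrak c$ be its conductor. We use the classical inequality $\length(O^9/\mathfrak c)\leqslant2\delta$ (see~\cite[Chapter~IV, no.~11]{Serre}), in the form $\length(\Lambda/\mathfrak c)\leqslant\delta$.

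Put $c=(1,1,1,2,2,2,3,3,3)$, and let $L$ be the image of $\Lambda^3$ under the projection
\[
(O^9)^3=\bigoplus_{b=1}^9O^3\longrightarrow\bigoplus_{b=1}^9O^3/Oe_{c_b}\cong O^{18}.
\]
Up to sign, $F$ is the determinant of the images of the $18$ elements $\theta e_i$, $\theta\in\Theta_i$. These lie in $L$, so $v(F)\geqslant\length(O^{18}/L)$.

Change the basis of $\CC^3$ so that the first coordinates of $e_1,e_2,e_3$ all equal $1$. The projection then takes the form $(x,y,z)\mapsto(y-\lambda x,\;z-\nu x)$ with $\lambda,\nu\in O^9$. Thus $L$ contains $\Lambda^2$, and $L/\Lambda^2$ is a quotient of $\Lambda/\mathfrak c$. Consequently,
\[
v(F)\geqslant\length(O^{18}/L)\geqslant2\delta-\length(\Lambda/\mathfrak c)\geqslant\delta.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hilb}\textup{(b)}]
Suppose that $X_9$ is normal. By Lemma~\ref{lem:integral}, there is $g\in\mathcal O(U)\otimes R_9$ such that $F=g\Delta_\Theta$ on $\rho^{-1}(U)$.

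Let $\mathcal B$ be the coordinate ring of the universal family over $U$, a free $\mathcal O(U)$-module. Consider the image of $F-g\Delta_\Theta$ in the ninth tensor power of $\mathcal B$ over $\mathcal O(U)$. Over a reduced subscheme $Z$, this image is a function on $Z^9$. It vanishes on tuples with a repeated entry, because $F,\Delta_\Theta\in I_9$. It vanishes on the other tuples by the choice of $g$. Since $U$ is reduced and the reduced subschemes are dense in it, the image is zero.

Specializing to the point $\mathfrak b$, we find that $F$ is a multiple of $\Delta_\Theta$ in $(A/\mathfrak b)^{\otimes9}$, and therefore also in $(A/\mathfrak a)^{\otimes9}$. This contradicts Proposition~\ref{prop:F}.
\end{proof}

\end{document}
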